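\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*,topsep=3pt,itemsep=2pt}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\gs}{\gamma_*}
\newcommand{\gb}{\bar\gamma}
\DeclareMathOperator{\Cov}{Cov}

\title{Upper deviations of the Sherrington--Kirkpatrick model\\ down to zero temperature:\\
the sharp constant and the terms beyond fifth order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The upper tail of the Sherrington--Kirkpatrick free energy is governed by the minimum
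$E_\beta(\lambda)$ of the Parisi functional over order parameters bounded below by $\lambda$. Pei
recently proved that $E_\beta(\lambda)-E_\beta(0)=c_5\lambda^5(1+o(1))$ at each fixed
$1<\beta<\infty$, which identifies the constant in the six-fifths law when $N\to\infty$ is taken
first. We prove that
$E_\beta(\lambda)-E_\beta(0)=c_5\lambda^5+c_7\lambda^7+c_8\lambda^8+c_9\lambda^9+O(\lambda^{10})$,
uniformly for $\beta\in[\beta_0,\infty]$ with $\beta_0>1$. There is no sixth-order term, as Parisi
and Rizzo predicted, and $c_7$ has a closed form. We deduce the six-fifths constant of the
ground-state energy, three correction terms in the rate function, and the sharp constant for
deviations per spin $\delta_N\to0$ with $\delta_N\gg N^{-5/8}$. At every $1<\beta<\infty$ we also
show that the constraint changes the order parameter by $O(\lambda^5)$ above its first contact,
which was known only near the critical temperature. The main step is a dual martingale, built by
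optimal transport and a time change, which shows that the plateau ansatz of Parisi and Rizzo is
optimal up to $O(\lambda^{10})$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Upper tails at positive and zero temperature}

For $\sigma\in\{-1,1\}^N$ let $H_N(\sigma)=N^{-1/2}\sum_{i<j}g_{ij}\sigma_i\sigma_j$, where the
$g_{ij}$ are independent standard Gaussian variables. The free energy and the ground-state energy
are
\[
 F_{N,\beta}=\frac1\beta\log\sum_\sigma e^{\beta H_N(\sigma)},\qquad
 F_{N,\infty}=\max_\sigma H_N(\sigma).
\]
The limit $e_\beta$ of $F_{N,\beta}/N$ is given by the Parisi formula \cite{Tal06,AC17}. We study
the probability that $F_{N,\beta}/N\ge e_\beta+\delta$, for $1<\beta\le\infty$ and small $\delta>0$.

Extending a computation of Kondor \cite{Kon83}, Parisi and Rizzo \cite{PR09} predicted that this
probability has exponential rate $a\delta^{6/5}+O(\delta^{8/5})$, with an explicit $a$. They
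compared the prediction with simulations at zero temperature. Aronow and Lopatto \cite{AL26} proved
two-sided bounds of order $\delta^{6/5}$ with unspecified constants, at finite $N$ and including
$\beta=\infty$. Pei \cite{Pei26} then found the constant $a$ at each fixed $1<\beta<\infty$, for
$N\to\infty$ followed by $\delta\downarrow0$. That proof uses compactness, and
\cite[Section~10.2]{Pei26} leaves open a rate of convergence, deviations that shrink with $N$, the
constant at zero temperature, and the stability of the order parameter away from criticality. This
paper answers these four questions, the second in the range $\delta\gg N^{-5/8}$.

\subsection{The constrained problem}

Let $\cA_\beta$ be the set of nondecreasing, right-continuous, integrable functions $\gamma$ on
$[0,1)$ with $0\le\gamma\le\beta$. Put $\phi_\beta(x)=\beta^{-1}\log(2\cosh\beta x)$ and
$\phi_\infty(x)=|x|$. The Parisi equation and functional are
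\begin{equation}\label{eq:pde}
\begin{gathered}
 \partial_tu_\gamma+\tfrac12\bigl\{\partial_x^2u_\gamma+\gamma(t)(\partial_xu_\gamma)^2\bigr\}=0,
 \qquad u_\gamma(1,\cdot)=\phi_\beta,\\
 P(\gamma)=u_\gamma(0,0)-\frac12\int_0^1t\gamma(t)\,dt .
\end{gathered}
\end{equation}
The functional has a unique minimizer $\gs$ on $\cA_\beta$ \cite{AC15b,CHL18}, and
$P(\gs)=e_\beta$. We write $u=u_{\gs}$ and
\[
 j_k=\partial_x^ku(0,0),\qquad w=-j_4,\qquad z=j_6,\qquad \rho=w^2/2 .
\]
All of these depend on $\beta$. The number $\rho$ is the slope of $\gs$ at zero
(Proposition~\ref{prop:eq}). For $0\le\lambda<\beta$ and $\delta>0$ let
\[
 E_\beta(\lambda)=\inf\{P(\gamma):\gamma\in\cA_\beta,\ \gamma\ge\lambda\},\qquad
 I_\beta(\delta)=\sup_{0\le\lambda<\beta}\lambda\bigl\{\delta+e_\beta-E_\beta(\lambda)\bigr\}.
\]
For small $\delta$, $I_\beta(\delta)$ is the limit of
$-N^{-1}\log\Prob(F_{N,\beta}\ge N(e_\beta+\delta))$; see \cite[Section~1.3]{Pei26} for
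$\beta<\infty$ and \cite{CGKLM} for $\beta=\infty$. In the notation of \cite{Pei26},
$\gamma=\beta\zeta([0,\cdot])$, $\lambda=\beta\theta$ and
$p(\theta)-f_{\rm eq}=\beta\{E_\beta(\beta\theta)-e_\beta\}$, and deviations are $\beta$ times ours.

\subsection{The expansion and the tail constant}

\begin{theorem}[The constrained minimum, uniformly in the temperature]\label{thm:main}
Let $\beta_0>1$. There are $\lambda_0,C>0$ such that, for all $\beta\in[\beta_0,\infty]$ and
$0\le\lambda\le\lambda_0$, we have $C^{-1}\le w\le C$ and
\begin{equation}\label{eq:main}
 \bigl|E_\beta(\lambda)-e_\beta-c_5\lambda^5-c_7\lambda^7-c_8\lambda^8-c_9\lambda^9\bigr|
 \le C\lambda^{10},
\end{equation}
where
\begin{equation}\label{eq:coeff}
 c_5=\frac{9}{80\,w^6},\qquad c_7=\frac{81\,(15w^4-z^2)}{560\,w^{12}} .
\end{equation}
The coefficients $c_8$ and $c_9$ are universal polynomials in $w^{-1}$ and finitely many $j_k$. All
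four coefficients are bounded by $C$, and they converge to their values at $\beta=\infty$ as
$\beta\to\infty$.
\end{theorem}

Here ``universal'' means that the polynomial does not depend on $\beta$. The first term of
\eqref{eq:main}, with error $o(\lambda^5)$ at fixed $\beta<\infty$, is the fifth-order law of
\cite{Pei26}, whose constant is $c_\beta=\beta^6c_5$. Parisi and Rizzo observed the absence of a
sixth-order term in a power series about the critical temperature, and they estimated $c_7$ by
resumming that series \cite[Section~IV]{PR09}. At the critical profile $\log\cosh x$, where $w=2$
and $z=16$, the formulas \eqref{eq:coeff} give Kondor's value $9/5120$ and $c_7=-81/143360$.

\begin{theorem}[Upper tails]\label{thm:tail}
Let $\beta_0>1$. There are $\delta_0,A,C>0$ such that the following hold for all
$\beta\in[\beta_0,\infty]$ and $0<\delta\le\delta_0$.
\begin{enumerate}
\item \emph{The rate function.} With $y=(\delta/6c_5)^{1/5}$,
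\[
 \Bigl|I_\beta(\delta)-5c_5y^6+c_7y^8+c_8y^9+\Bigl(c_9-\frac{16c_7^2}{15c_5}\Bigr)y^{10}\Bigr|
 \le C\delta^{11/5}.
\]
\item \emph{Finite $N$.} Whenever $\delta\ge AN^{-5/8}$,
\[
 I_\beta(\delta)\le-\frac1N\log\Prob\bigl(F_{N,\beta}\ge N(e_\beta+\delta)\bigr)
 \le I_\beta(\delta)\bigl(1+C\delta^{1/2}+CN^{-1/3}\delta^{-8/15}\bigr).
\]
The first inequality holds for every $N$.
\end{enumerate}
In particular, if $\delta_N\to0$ and $N^{5/8}\delta_N\to\infty$, then, uniformly in
$\beta\in[\beta_0,\infty]$,
\[
 \Prob\bigl(F_{N,\beta}\ge N(e_\beta+\delta_N)\bigr)
 =\exp\Bigl\{-\frac56\Bigl(\frac{40\,w^6}{27}\Bigr)^{1/5}N\delta_N^{6/5}\,(1+o(1))\Bigr\}.
\]
\end{theorem}

At $\beta=\infty$ this is the constant predicted in \cite{PR09} for the ground-state energy. The
nonrigorous numerical value $1/\rho\approx0.743368$ quoted there makes it about $1.6325$.

\subsection{The minimizer above its first contact}

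Let $1<\beta<\infty$, and let $\gamma_\lambda$ be the minimizer that defines $E_\beta(\lambda)$. By
\cite[Proposition~2.3 and the theorem of Section~1.6]{Pei26}, for small $\lambda>0$ there are
$0<a_\lambda<b_\lambda<1$ such that $\gamma_\lambda=\lambda$ on $[0,a_\lambda)$, the support of
$d\gamma_\lambda$ in $(0,1)$ is $[a_\lambda,b_\lambda]$, and $\gamma_\lambda=\beta$ on
$[b_\lambda,1)$. Moreover $a_\lambda/\lambda\to3/(2\rho)$ and $\gamma_\lambda\to\gs$ in $L^1$ as
$\lambda\downarrow0$. The point $a_\lambda$ is the \emph{first contact}. Let $q_*$ be the top of the
support of $d\gs$, and let $Q_\gamma(y)=\inf\{t:\gamma(t)\ge y\}$.

\begin{theorem}[Stability at every $\beta>1$]\label{thm:stab}
Fix $1<\beta<\infty$. As $\lambda\downarrow0$, the three quantities
\[
 \sup_{a_\lambda\le t<\min\{b_\lambda,q_*\}}|\gamma_\lambda(t)-\gs(t)|,\qquad |b_\lambda-q_*|,\qquad
 \sup_{\gamma_\lambda(a_\lambda)<y<\beta}|Q_{\gamma_\lambda}(y)-Q_{\gs}(y)|
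\]
are $O(\lambda^5)$. Also $a_\lambda=3\lambda/(2\rho)+O(\lambda^3)$, and the jump of $\gamma_\lambda$
at $a_\lambda$ is $\lambda/2+O(\lambda^3)$. The implied constants depend on $\beta$.
\end{theorem}

The bound on the quantiles is the prediction $q(x)=q_{\rm free}(x)+O(n^5)$ of
\cite[Section~IV]{PR09}. It is proved in \cite[Section~8.5]{Pei26} for $\beta$ close to one.

\subsection{Outline of the proofs}

The proof of Theorem~\ref{thm:main} never examines the constrained minimizer. It compares one trial
function with one dual certificate.

\paragraph{The trial function.}
Following \cite[Appendix~B]{PR09}, replace $\gs$ by the constant $\lambda$ on $[0,q)$. This changes
the law of the Parisi diffusion at time $q$. Up to $O(\lambda^5)$, every later observable feels the
change only through the number $\int_0^qs(\lambda-\gs(s))\,ds$. One equation for $q$ therefore makes
all these observables agree with their equilibrium values up to $O(\lambda^5)$.

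\paragraph{The certificate.}
A martingale $M$ gives a lower bound on $P(\gamma)$ that is affine in $\gamma$, with slope
$\frac12(\E M_t^2-t)$. Competitors have no bound uniform in $\beta$, so we make this slope exactly
equal to the equilibrium slope above $q$. Starting from the martingale of the trial function, we
make two corrections on a fixed interval $[0,r]$. A transport map gives $M_r$ exactly the
equilibrium law, and a deterministic time change gives $\E M_t^2=t$ on $[q,r]$. Both corrections
have size $\lambda^5$. Their first-order costs vanish, which leaves a duality gap $O(\lambda^{10})$.

\paragraph{Uniformity.}
Because the law at time $r$ is exact, the interval $[r,1]$ enters only through the optimality of
$\gs$. No estimate is needed near $t=1$, where the problem degenerates as $\beta\to\infty$.

\subsection{Organization}

Section~\ref{sec:deduce} deduces Theorems~\ref{thm:main} and~\ref{thm:tail} from four inputs. One is
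quoted from \cite{AL26}, and the other three are proved in Sections~\ref{sec:eq}--\ref{sec:dual}.
Section~\ref{sec:stab} obtains Theorem~\ref{thm:stab} from the duality gap and strong convexity.
Section~\ref{sec:prior} discusses earlier work and what remains open. Appendix~\ref{app} contains
two routine proofs.

\section{Proof of Theorems~\ref*{thm:main} and~\ref*{thm:tail}}\label{sec:deduce}

Fix $\beta_0>1$, and put $r=\frac12(1-\beta_0^{-1})$ and $v=\partial_xu$. In
Sections~\ref{sec:deduce}--\ref{sec:dual} the positive constants $c,C,\lambda_0$ and all implied
constants depend only on $\beta_0$, and $\lambda_0\le\frac12$ is decreased when necessary. A function
that depends on $\beta$ is \emph{uniformly smooth} if it and each of its derivatives are bounded
uniformly in $\beta_0\le\beta<\infty$.

\subsection{The inputs}

\begin{proposition}[The equilibrium solution]\label{prop:eq}
Let $\beta_0\le\beta<\infty$.
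\begin{enumerate}
\item The functions $\gs$ on $[0,r]$ and $v$ on $[0,r]\times\R$ are uniformly smooth. The Taylor
coefficients of $\gs$ and of $u-u(0,0)$ at the origin are universal polynomials in the $j_k$,
$k\ge1$.
\item $j_2=1$, $c\le w\le C$ and $\gs(t)=\rho t+O(t^3)$ on $[0,r]$.
\item As $\beta\to\infty$, each $j_k$ with $k\ge1$ converges to its value at $\beta=\infty$, and
\textup{(b)} holds at $\beta=\infty$.
\end{enumerate}
\end{proposition}

For $0<q\le r$ put $\gamma^{\lambda,q}=\lambda\mathbf 1_{[0,q)}+\gs\mathbf 1_{[q,1)}$.

\begin{proposition}[The trial value]\label{prop:trial}
Let $\beta_0\le\beta<\infty$ and $0<\lambda\le\lambda_0$, and let $q(\lambda)$ be given by
Lemma~\ref{lem:root}. Then $\gb=\gamma^{\lambda,q(\lambda)}$ belongs to $\cA_\beta$, $\gb\ge\lambda$,
and
\[
 P(\gb)=e_\beta+c_5\lambda^5+c_7\lambda^7+c_8\lambda^8+c_9\lambda^9+O(\lambda^{10}).
\]
Here $c_5,c_7$ are as in \eqref{eq:coeff}, and $c_8,c_9$ are universal polynomials in $w^{-1}$ and
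the $j_k$, $k\ge1$.
\end{proposition}

\begin{proposition}[The duality gap]\label{prop:dual}
In the same setting, $P(\gamma)\ge P(\gb)-C\lambda^{10}$ for every $\gamma\in\cA_\beta$ with
$\gamma\ge\lambda$.
\end{proposition}

\begin{proposition}[Aronow and Lopatto {\cite[Theorems~1.1 and~1.2]{AL26}}]\label{prop:AL}
There is an absolute constant $C$ such that, for $N\ge1$, $1<\beta\le\infty$ and
$0<\lambda\le\frac12$,
\[
 0\le E_\beta(\lambda)-\frac1{N\lambda}\log\E e^{\lambda F_{N,\beta}}\le CN^{-2/3}\lambda^{-1/3}.
\]
\end{proposition}

For $\beta<\infty$ this is their Theorem~1.1 at $s=\lambda/\beta$, divided by $\beta$. Their diagonal
completion of the Hamiltonian contributes $\lambda/(4N)$, which is absorbed on the right.

\subsection{Proof of Theorem~\ref*{thm:main}}

For $\beta<\infty$, Propositions~\ref{prop:trial} and~\ref{prop:dual} give \eqref{eq:main}, and
Proposition~\ref{prop:eq}(a),(b) bounds the coefficients. Since
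$0\le F_{N,\beta}-F_{N,\infty}\le N\beta^{-1}\log2$, we have $e_\beta\to e_\infty$ and, by
Proposition~\ref{prop:AL}, $E_\beta(\lambda)\to E_\infty(\lambda)$. The coefficients converge by
Proposition~\ref{prop:eq}(c). So \eqref{eq:main} passes to $\beta=\infty$. \qed

\subsection{Proof of Theorem~\ref*{thm:tail}}

(a) Put $\Lambda(\lambda)=c_5\lambda^6+c_7\lambda^8+c_8\lambda^9+c_9\lambda^{10}$. On $[0,\lambda_0]$
we have $c\lambda^4\le\Lambda''\le C\lambda^4$. For small $\delta$ let $\mu\asymp\delta^{1/5}$ be the
solution of $\Lambda'(\mu)=\delta$ in this interval.

By Theorem~\ref{thm:main} and the monotonicity of $E_\beta$, we have
$E_\beta(\lambda)-e_\beta\ge\delta$ for all $\lambda\ge C\delta^{1/5}$. The supremum defining
$I_\beta(\delta)$ may thus be restricted to $\lambda\le C\delta^{1/5}\le\lambda_0$, and
\eqref{eq:main} gives
\begin{equation}\label{eq:leg}
 I_\beta(\delta)=\mu\delta-\Lambda(\mu)+O(\mu^{11}).
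\end{equation}
Solving $\Lambda'(\mu)=6c_5y^5$ gives $\mu-y=-\frac{4c_7}{15c_5}y^3+O(y^4)$. By Taylor's formula,
\[
 \mu\delta-\Lambda(\mu)=6c_5y^6-\Lambda(y)-8c_7y^7(\mu-y)-15c_5y^4(\mu-y)^2+O(y^{11}),
\]
and the two terms containing $\mu-y$ add up to $\frac{16c_7^2}{15c_5}y^{10}+O(y^{11})$.

(b) Let $\Xi=F_{N,\beta}/N-e_\beta$ and $\Lambda_N(\lambda)=N^{-1}\log\E e^{N\lambda\Xi}$. The first
inequality follows from Markov's inequality and the left side of Proposition~\ref{prop:AL}.

For the second, put $\eta^2=\delta+N^{-2/3}\delta^{-16/15}$. Theorem~\ref{thm:main} and
Proposition~\ref{prop:AL} give $|\Lambda_N-\Lambda|\le C\mu^6\eta^2$ on $[\mu,2\mu]$. Taking $A\ge1$,
we also have $N\mu^6\eta^2\ge cN^{1/3}\mu^{2/3}\ge c$. Let $d=L\eta\mu$, with a constant $L$ chosen
below. Once $L$ is fixed, take $\delta_0$ small and $A$ large, so that $d\le\mu/4$. Put
$\lambda=\mu+2d$ and $\delta'=\Lambda'(\mu+4d)$, and let $\mathbb Q$ be the law of the disorder
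tilted by $e^{N\lambda\Xi}$. Markov's inequality and the convexity of $\Lambda$ give
\begin{align*}
 \tfrac1N\log\mathbb Q(\Xi\le\delta)&\le\Lambda_N(\lambda-d)-\Lambda_N(\lambda)+d\delta
 \le d\{\Lambda'(\mu)-\Lambda'(\mu+d)\}+C\mu^6\eta^2,\\
 \tfrac1N\log\mathbb Q(\Xi\ge\delta')&\le\Lambda_N(\lambda+d)-\Lambda_N(\lambda)-d\delta'
 \le d\{\Lambda'(\mu+3d)-\Lambda'(\mu+4d)\}+C\mu^6\eta^2 .
\end{align*}
Both right sides are at most $-(cL^2-C)\mu^6\eta^2$. Choose $L$ so that both probabilities are at
most $\frac14$. Then
\[
 \Prob(\Xi\ge\delta)\ge\Prob(\delta<\Xi<\delta')\ge\tfrac12e^{-N(\lambda\delta'-\Lambda_N(\lambda))}
 \ge e^{-N(\mu\delta-\Lambda(\mu)+C\mu^6\eta)}.
\]
We conclude by \eqref{eq:leg}, since $I_\beta(\delta)\asymp\mu^6$. The last assertion of the theorem
follows from (a), (b) and $5c_5y^6=\frac56(40w^6/27)^{1/5}\delta^{6/5}$. \qed

\section{The equilibrium solution near zero}\label{sec:eq}

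\subsection{Standard facts}

From now on $\beta<\infty$ unless stated otherwise. The facts in this subsection are from
\cite{AC15a,AC15b,Che17}. For $\gamma\in\cA_\beta$ the function $u_\gamma(t,\cdot)$ is even. Its
derivative $v_\gamma$ satisfies $|v_\gamma|\le1$ and $0<\partial_xv_\gamma\le\beta$, and each
$x$-derivative of $v_\gamma$ has a bound depending only on $\beta$. The diffusion of $\gamma$ is
\[
 dX_t=\gamma(t)v_\gamma(t,X_t)\,dt+dB_t,\qquad X_0=0 .
\]
Let $m_t,U_t,V_t,W_t,Y_t$ be the first five $x$-derivatives of $u_\gamma$ at $(t,X_t)$. Then
\begin{equation}\label{eq:ito}
\begin{aligned}
 dm&=U\,dB,& dU&=-\gamma U^2dt+V\,dB,\\
 dV&=-3\gamma UV\,dt+W\,dB,\qquad& dW&=-\gamma(4UW+3V^2)\,dt+Y\,dB .
\end{aligned}
\end{equation}
A \emph{moment} of $\gamma$ is the expectation of a polynomial in the variables
$\partial_x^ku_\gamma(t,X_t)$, $k\ge1$. By It\^o's formula, the time derivative of a moment is a
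moment plus $\gamma$ times a moment. In particular $\Gamma_\gamma(t)=\E m_t^2$ has
$\Gamma_\gamma'=\E U^2$ and, almost everywhere, $\Gamma_\gamma''=\E(V^2-2\gamma U^3)$. By right
continuity,
\begin{equation}\label{eq:quot}
 \gamma(t)=R_\gamma(t):=\frac{\E V_t^2}{2\E U_t^3}\quad\text{on every interval $[a,b)$ on which }
 \Gamma_\gamma=\id .
\end{equation}
The first variation is
\begin{equation}\label{eq:var}
 \frac{d}{d\varepsilon}P\bigl(\gamma+\varepsilon(\tilde\gamma-\gamma)\bigr)\Big|_{\varepsilon=0+}
 =\frac12\int_0^1(\tilde\gamma-\gamma)(\Gamma_\gamma-\id)\,dt .
\end{equation}
Consequently a minimizer, constrained or not, has $\Gamma_\gamma=\id$ on the support of $d\gamma$ in
$(0,1)$; see \cite[Lemmas~3.1 and~3.2]{Pei26}. Finally, let $B$ be a Brownian motion in any
filtration and let $\alpha$ be bounded and progressively measurable. For $s<t$, It\^o's formula gives
\begin{equation}\label{eq:control}
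 u_\gamma(s,x)\ge\E\Bigl[u_\gamma\Bigl(t,x+B_t-B_s+\int_s^t\gamma\alpha\Bigr)
 -\frac12\int_s^t\gamma\alpha^2\Bigr],
\end{equation}
with equality when $\alpha$ is $v_\gamma$ evaluated along the diffusion started at $(s,x)$.

\subsection{Proof of Proposition~\ref*{prop:eq}}

We quote two results. By Lopatto's theorem \cite[Theorem~1.1]{Lop26a}, for $1<\beta<\infty$ the
measure $d\gs$ has support $[0,q_*]$ with $0<q_*<1$, and it has an atom at $q_*$. By
\cite[Lemma~7.1]{AL26}, $w\ge c$ uniformly in $\beta_0\le\beta<\infty$.

Write $\Gamma_*=\Gamma_{\gs}$. On $[0,q_*]$ we have $\Gamma_*=\id$ and $\E U_t^2=1$, so $j_2=1$. On
$[q_*,1)$ we have $\gs=\beta$ and $u=\phi_\beta+\beta(1-t)/2$, so $U=\beta(1-m^2)$. As in
\cite{AL26}, \eqref{eq:ito} now gives $\beta(1-q_*)=\E U_{q_*}=1-\int_0^{q_*}\gs$. Hence
\begin{equation}\label{eq:mass}
 \int_0^1\gs\,dt=1,\qquad q_*\ge1-\beta^{-1}\ge2r,\qquad \gs(t)\le\frac1{1-t}.
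\end{equation}

(a) The function $v$ solves $v_t+\frac12v_{xx}+\gs vv_x=0$, with $|v|\le1$ and $\gs\le4$ on
$[0,\frac34]$. Interior parabolic estimates bound each $x$-derivative of $v$ on
$[0,\frac12]\times\R$ by an absolute constant. On $[0,r]$ we have $\gs=R_{\gs}$ and
$\E U^3\ge(\E U^2)^{3/2}=1$. If all moments are uniformly bounded in $C^k[0,r]$, then so is $\gs$,
and then all moments are uniformly bounded in $C^{k+1}[0,r]$. This induction, which is that of
\cite[Theorem~2]{AC15a}, makes $\gs$ uniformly smooth. The equation then bounds the time derivatives
of $v$. At $t=0$ every moment is a polynomial in the $j_k$, and $\E U_0^3=1$. The same induction and
\eqref{eq:pde} therefore give the statement on Taylor coefficients.

(b) By \eqref{eq:ito},
\begin{equation}\label{eq:mom}
\begin{gathered}
 (\E V^2)'=\E(W^2-6\gamma UV^2),\qquad (\E U^3)'=3\E(UV^2-\gamma U^4),\\
 (\E W^2)'=\E\bigl(Y^2-8\gamma UW^2-6\gamma V^2W\bigr).
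\end{gathered}
\end{equation}
Parity gives $V_0=Y_0=0$, so $\E V^2$, $\E Y^2$ and $\gs$ are $O(t)$. Then \eqref{eq:mom} gives
$\E W^2=w^2+O(t^2)$, $\E U^3=1+O(t^2)$ and $\E V^2=w^2t+O(t^3)$. Now use \eqref{eq:quot}.

Part (c) is proved in Appendix~\ref{app:zero}. \qed

\section{The plateau trial function}\label{sec:trial}

If $\lambda\le\gs(q)$, then $\gamma^{\lambda,q}\in\cA_\beta$. Its Parisi solution is $u$ on $[q,1]$
and $\lambda^{-1}\log\E e^{\lambda u(q,x+B_{q-t})}$ on $[0,q]$. Its diffusion is a Doob transform of
Brownian motion up to time $q$, and follows the equilibrium dynamics afterwards. The law of this
diffusion at time $q$ is $\nu^\lambda_q$, where
\[
 \nu_s^\lambda(f)=\frac{\E[f(B_s)e^{\lambda u(s,B_s)}]}{\E e^{\lambda u(s,B_s)}} .
\]
For all $(\lambda,q)\in[0,1]\times[0,r]$ define
\begin{gather*}
 J(\lambda,q)=\int_0^qs\,(\lambda-\gs(s))\,ds,\qquad
 D(\lambda,q)=\nu_q^\lambda\bigl(v(q,\cdot)^2\bigr)-q,\\
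 G(\lambda,q)=\int_0^1\nu_q^{a\lambda}\bigl(u(q,\cdot)-u(0,0)\bigr)\,da-\tfrac12J(\lambda,q).
\end{gather*}
The integral in $G$ equals $\lambda^{-1}\log\E e^{\lambda u(q,B_q)}-u(0,0)$. Thus, when
$\lambda\le\gs(q)$, we have $G=P(\gamma^{\lambda,q})-e_\beta$ and
$D=\Gamma_{\gamma^{\lambda,q}}(q)-q$.

Write $\cH=\partial_s+\frac12\partial_x^2$, so that $\frac d{ds}\E f(s,B_s)=\E(\cH f)(s,B_s)$.
Repeated use of this identity and Proposition~\ref{prop:eq}(a) shows that $D$ and $G$ are uniformly
smooth. It also shows that their Taylor coefficients at $(0,0)$ are universal polynomials in the
$j_k$.

\subsection{The effect of the plateau on later times}

\begin{lemma}[Response to a plateau]\label{lem:resp}
For every $K\ge0$ there are $q_K,C_K>0$ with the following property. Let $0\le\lambda\le1$ and
$0<q\le q_K$. Let $f$ solve $\cH f+\gs vf_x=0$ on $[0,q]\times\R$, with
$|\partial_x^kf|\le e^{Kx^2}$ for $0\le k\le4$. Then
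\[
 \bigl|\nu_q^\lambda(f(q,\cdot))-f(0,0)-f_{xx}(0,0)J(\lambda,q)\bigr|\le C_K(\lambda+q)^2q^3 .
\]
\end{lemma}

\begin{proof}
Take $q_K\le r$ with $Kq_K\le\frac18$, so that all Gaussian integrals below converge. Replacing $f$
by its even part in $x$ preserves the hypotheses and every term of the conclusion, so let $f$ be
even. Since $\cH u=-\frac12\gs v^2$,
\[
 \cH(fe^{\lambda u})=(\lambda-\gs)\bigl(vf_x+\tfrac\lambda2fv^2\bigr)e^{\lambda u}.
\]
Applying this to $f$ and to the constant $1$ gives
\begin{equation}\label{eq:flow}
 \frac d{ds}\nu_s^\lambda(f(s,\cdot))
 =(\lambda-\gs(s))\Bigl\{\nu_s^\lambda(vf_x)+\frac\lambda2\Cov_{\nu_s^\lambda}(f,v^2)\Bigr\}.
\end{equation}
We have $0\le u(s,x)-u(s,0)\le\min\{|x|,Cx^2\}$. So the density of $\nu_s^\lambda$ with respect to
the law of $B_s$ is $1+O(\lambda(s+x^2)e^{|x|})$. By parity, $vf_x$, $v^2$ and $f-f(s,0)$ are
$O(x^2e^{Kx^2})$. The braces in \eqref{eq:flow} therefore equal $\E(vf_x)(s,B_s)+O(\lambda s^2)$.
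Next,
\begin{align*}
 \cH(vf_x)&=v_xf_{xx}-\gs\,(2vv_xf_x+v^2f_{xx}),\\
 \cH(v_xf_{xx})&=v_{xx}f_{xxx}-\gs\,\bigl\{(vv_x)_xf_{xx}+v_x(vf_x)_{xx}\bigr\}.
\end{align*}
The functions $v_{xx}$ and $f_{xxx}$ are odd, and $\gs(s)=O(s)$. So the second line has expectation
$O(s)$ at $(s,B_s)$. Since $j_2=1$, the first line then has expectation $f_{xx}(0,0)+O(s^2)$. Thus
the braces in \eqref{eq:flow} equal $f_{xx}(0,0)s+O((\lambda+s)s^2)$. Integrate over $[0,q]$.
\end{proof}

Let $X$ be the diffusion of $\gs$, let $q\le t\le r$, and let $F$ be a polynomial in $v$ and its
$x$-derivatives. The function $f(s,x)=\E[F(t,X_t)\mid X_s=x]$ solves the equation of the lemma. Its
$x$-derivatives are bounded, because those of the drift, and hence those of the flow, are bounded.

Take first $F=v^2$ and $t=q$. Then $f(0,0)=q$ and $f_{xx}(0,0)=f_{xx}(q,0)+O(q)=2+O(q)$, so
\begin{equation}\label{eq:DJ}
 D(\lambda,q)=(2+O(q))\,J(\lambda,q)+O\bigl((\lambda+q)^2q^3\bigr).
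\end{equation}
Eliminating $J$, we find for small $q$ and every $f$ as in Lemma~\ref{lem:resp} that
\begin{equation}\label{eq:resp}
 \bigl|\nu_q^\lambda(f(q,\cdot))-f(0,0)\bigr|\le C_K\bigl(|D(\lambda,q)|+(\lambda+q)^5\bigr).
\end{equation}

\begin{lemma}[The length of the plateau]\label{lem:root}
There is a uniformly smooth function $q(\lambda)$ on $[0,\lambda_0]$ with $D(\lambda,q(\lambda))=0$
and $q(\lambda)=3\lambda/(2\rho)+O(\lambda^3)$. Its Taylor coefficients at zero are universal
polynomials in $w^{-1}$ and the $j_k$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:eq}(b), $J=\frac12\lambda q^2-\frac13\rho q^3+O(q^5)$. By \eqref{eq:DJ} and
Taylor's formula, $D/q^2$ extends to a uniformly smooth function, equal to
$\lambda-\frac23\rho q+O((\lambda+q)q)$. Since $\rho\ge c$, the implicit function theorem gives a
uniformly smooth root with $q(0)=0$ and $q'(0)=3/(2\rho)$, on an interval that does not depend on
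$\beta$. Implicit differentiation gives the form of its Taylor coefficients. At the root,
\eqref{eq:DJ} gives $J=O(\lambda^5)$, which is the stated estimate.
\end{proof}

Until the end of Section~\ref{sec:dual} we take $q=q(\lambda)$, and a bar marks the objects
associated with $\gb=\gamma^{\lambda,q}$. Since $\gs(q)=\frac32\lambda+O(\lambda^3)>\lambda$, the
function $\gb$ is admissible. By \eqref{eq:resp}, each moment of $\gb$ differs from the same moment
of $\gs$ by $O(\lambda^5)$, uniformly on $[q,r]$. In particular
\begin{equation}\label{eq:close}
 \bar\Gamma(q)=q,\qquad \sup_{[q,r]}|\bar\Gamma'-1|\le C\lambda^5 .
\end{equation}

\subsection{The profile on the plateau}

For $0\le t\le q$ put
\begin{equation}\label{eq:h}
 h(t)=\bar\Gamma(t)-t-(\bar\Gamma'(q)-1)\,\frac{t(t-q)}q .
\end{equation}
The small quadratic correction ensures that $h(0)=h(q)=h'(q)=0$.

\begin{lemma}[The third derivative]\label{lem:third}
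On $[0,q]$ we have $h\ge0$ and
\[
 h'''(t)=2\rho+\tfrac{16}3\rho^2q^2-\tfrac{80}3\rho^2qt+\tfrac12z^2t^2+O(\lambda^3).
\]
\end{lemma}

\begin{proof}
By the Cole--Hopf formula, the $x$-derivatives of $\bar u$ of positive order are uniformly bounded
on $[0,q]\times\R$, and hence Lipschitz in $t$. They agree with those of $u$ at $t=q$, so
$\partial_x^k\bar u(t,0)=j_k+O(\lambda)$. The diffusions of $\gs$ and $\gb$ both have drift
$O(\lambda|x|)$ on $[0,q]$. For either one, $\E X_t^2=t+O(\lambda^3)$ and $\E X_t^{2k}=O(\lambda^k)$.
Taylor expansion at $x=0$ and parity give, again for either one,
\begin{gather*}
 \E Y^2=z^2t+O(\lambda^2),\qquad \E UV^2=2\rho t+O(\lambda^2),\\
 \E UW^2=2\rho+O(\lambda),\qquad \E V^2W=O(\lambda),\qquad \E U^4=1+O(\lambda).
\end{gather*}
By \eqref{eq:mom}, $(\E W^2)'=z^2t-16\rho\gamma(t)+O(\lambda^2)$ for $\gamma\in\{\gs,\gb\}$. The two
values of $\E W_q^2$ differ by $O(\lambda^5)$. Integrating from $0$ to $q$ for $\gs$, and back from
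$q$ to $t$ for $\gb$, we obtain
\[
 \E\bar W_t^2=2\rho+\tfrac12z^2t^2-8\rho^2q^2+16\rho\lambda(q-t)+O(\lambda^3).
\]
By \eqref{eq:mom},
\[
 h'''=\E\bigl(\bar W^2-12\lambda\bar U\bar V^2+6\lambda^2\bar U^4\bigr)
 =\E\bar W^2-24\rho\lambda t+6\lambda^2+O(\lambda^3).
\]
Substituting $\lambda=\frac23\rho q+O(\lambda^3)$ gives the formula, and in particular $h'''>0$. By
Hermite interpolation, $h(t)=\frac16h'''(t')\,t(q-t)^2\ge0$ for some $t'\in[0,q]$.
\end{proof}

\subsection{Proof of Proposition~\ref*{prop:trial}}

The function $\Psi(\lambda)=G(\lambda,q(\lambda))=P(\gb)-e_\beta$ is uniformly smooth and vanishes at
zero. Its Taylor coefficients are universal polynomials in $w^{-1}$ and the $j_k$. By Taylor's
formula, it remains to identify those of order at most seven.

The identity $\cH e^{\lambda u}=\frac\lambda2(\lambda-\gs)v^2e^{\lambda u}$ gives
$\partial_qG=\frac12(\lambda-\gs(q))D$, which vanishes at $q(\lambda)$. So \eqref{eq:var},
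\eqref{eq:close} and \eqref{eq:h} give
\begin{equation}\label{eq:env}
 \Psi'(\lambda)=\frac12\int_0^q(\bar\Gamma-\id)\,dt=\frac12\int_0^qh\,dt+O(\lambda^7).
\end{equation}
Since $h(0)=h(q)=h'(q)=0$, integration by parts as in \cite[Lemma~4.8]{Pei26} gives
\begin{gather*}
 h'(0)=\frac1q\int_0^qs(q-s)h'''\,ds,\qquad h''(0)=-\frac1{q^2}\int_0^q(q^2-s^2)h'''\,ds,\\
 \int_0^qh\,ds=\frac16\int_0^qs^2(q-s)h'''\,ds .
\end{gather*}
Inserting Lemma~\ref{lem:third},
\begin{gather*}
 h'(0)=\frac{\rho q^2}3+O(\lambda^4),\qquad
 -h''(0)=\frac{4\rho q}3+\Bigl(\frac{z^2}{15}-\frac{28\rho^2}9\Bigr)q^3+O(\lambda^4),\\
 \int_0^qh\,ds=\frac{\rho q^4}{36}+\Bigl(\frac{z^2}{360}-\frac{4\rho^2}{27}\Bigr)q^6+O(\lambda^7).
\end{gather*}
On the other hand, $\bar\Gamma'(0)=\bar U_0^2$ and $\bar\Gamma''(0)=-2\lambda\bar U_0^3$. With
\eqref{eq:h} this gives
\[
 -h''(0)=2\lambda(1+h'(0))^{3/2}+O(\lambda^4)=2\lambda\bigl(1+\tfrac12\rho q^2\bigr)+O(\lambda^4).
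\]
Put $\ell=3\lambda/(2\rho)=3\lambda/w^2$. Comparing the two expressions for $h''(0)$ yields
\[
 q=\ell-\Bigl(\frac{z^2}{20\rho}-\frac{17\rho}6\Bigr)\ell^3+O(\lambda^4).
\]
Substituting this into the area and using \eqref{eq:env},
\[
 \Psi'(\lambda)=\frac{\rho\ell^4}{72}+\frac{60\rho^2-z^2}{720}\,\ell^6+O(\lambda^7)
 =\frac{9\lambda^4}{16w^6}+\frac{81(15w^4-z^2)}{80w^{12}}\,\lambda^6+O(\lambda^7).
\]
The right side is $5c_5\lambda^4+7c_7\lambda^6+O(\lambda^7)$. \qed

\section{The dual martingale}\label{sec:dual}

In this section $X$ and $\bar X$ are the diffusions of $\gs$ and $\gb$. Define $g=\id+h$ on $[0,q]$
and $g=\id$ on $[q,r]$; this will be the variance of the dual martingale. By \eqref{eq:close},
\eqref{eq:h} and Lemma~\ref{lem:third}, $g$ is a $C^1$ bijection of $[0,r]$, and
\begin{equation}\label{eq:g}
 g\ge\id,\qquad g'\ge\tfrac12,\qquad g'\text{ is $C$-Lipschitz},\qquad
 \sup_{[0,r]}|g'-\bar\Gamma'|\le C\lambda^5 .
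\end{equation}
Put
\[
 \Pi=\E\bigl[u(r,X_r)-X_rv(r,X_r)\bigr]-\frac12\int_0^1t\gb(t)\,dt .
\]

\subsection{A lower bound from a martingale on $[0,r]$}

\begin{lemma}[Certificates]\label{lem:cert}
On a filtered probability space, let $\tilde B$ be a Brownian motion and $M$ a continuous martingale
on $[0,r]$. Suppose that $\E M_t^2=g(t)$ for all $t$, and that $M_r=v(r,Z)$, where $Z$ has the law of
$X_r$. Then every $\gamma\in\cA_\beta$ with $\gamma\ge\lambda$ satisfies
\[
 P(\gamma)\ge\Pi+\E[M_r\tilde B_r]+\frac12\int_0^r\gb g\,dt .
\]
\end{lemma}

\begin{proof}
Fix $x,y\in\R$. Start $X$ from $x$ at time $r$, write $\E_{r,x}$ for the corresponding expectation,
and put $m_t=v(t,X_t)$. Use $m$ as the control in \eqref{eq:control} on $[r,1]$. Since $\phi_\beta$ is
convex, $\phi_\beta'(X_1)=m_1$ and $m$ is a martingale,
\begin{align*}
 u_\gamma(r,y)&\ge\E_{r,x}\Bigl[\phi_\beta\Bigl(X_1+y-x+\int_r^1(\gamma-\gs)m\Bigr)
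 -\frac12\int_r^1\gamma m^2\Bigr]\\
 &\ge u(r,x)+v(r,x)(y-x)+\frac12\int_r^1(\gamma-\gs)\,\E_{r,x}m_t^2\,dt .
\end{align*}
Now use $M$ as the control in \eqref{eq:control} on $[0,r]$, and apply the last inequality with
$x=Z$ and $y=\tilde B_r+\int_0^r\gamma M$. Since $\E M_rM_t=g(t)$,
\[
 u_\gamma(0,0)\ge\E\bigl[u(r,Z)-Zv(r,Z)\bigr]+\E[M_r\tilde B_r]+\frac12\int_0^r\gamma g
 +\frac12\int_r^1(\gamma-\gs)\Gamma_* .
\]
Therefore $P(\gamma)$ exceeds the claimed bound by at least
\[
 \frac12\int_0^q(\gamma-\lambda)\,h\,dt+\frac12\int_r^1(\gamma-\gs)(\Gamma_*-\id)\,dt .
\]
The first term is nonnegative because $h\ge0$. Since $\Gamma_*=\id$ on $[0,r]$, the second is the
first variation \eqref{eq:var} at the minimizer $\gs$, and it is nonnegative too.
\end{proof}

\subsection{Correcting the law at time $r$}

\begin{lemma}[Transport]\label{lem:transport}
There is a measurable function $T$ such that $Z=T(\bar X_r)$ has the law of $X_r$ and
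$\E(Z-\bar X_r)^2\le C\lambda^{10}$.
\end{lemma}

\begin{proof}
Let $\pi$ and $\bar\pi$ be the laws of $X_r$ and $\bar X_r$; both have positive densities. Put
$p=2^{1/3}$. The drift of $X$ is uniformly bounded on $[0,r]$. For $\psi\ge0$ and $s\le r/2$,
Girsanov's theorem and H\"older's inequality give
\begin{align*}
 \E[\psi(X_r)\mid X_s=x]&\le C\bigl(\E\psi(x+B_{r-s})^p\bigr)^{1/p},\\
 \E\psi(x+B_{r-s})\le\sqrt2\,\E\psi(x+B_r)&\le Ce^{Cx^2}\bigl(\E\psi(B_r)^p\bigr)^{1/p},\\
 \E\psi(B_r)&\le C\bigl(\E\psi(X_r)^p\bigr)^{1/p}.
\end{align*}
Now let $\psi\in C_c^\infty(\R)$ with $\|\psi\|_{L^2(\pi)}\le1$, and put
$f(s,x)=\E[\psi(X_r)\mid X_s=x]$. Apply the three inequalities to $|\psi|$, $|\psi|^p$ and
$|\psi|^{p^2}$ in turn. Since $p^3=2$, this gives $|f(s,x)|\le Ce^{Cx^2}$ for $s\le r/2$.

The equation $\cH f+\gs vf_x=0$ has uniformly smooth coefficients. Interior estimates on
$[s,s+r/4]\times[x-1,x+1]$ give $|\partial_x^kf(s,x)|\le Ce^{Kx^2}$ for $s\le r/4$ and $k\le4$, with
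$K$ depending only on $\beta_0$. For small $\lambda_0$, \eqref{eq:resp} applies to $f/C$ and yields
\[
 |\bar\pi(\psi)-\pi(\psi)|=\bigl|\nu_q^\lambda(f(q,\cdot))-f(0,0)\bigr|\le C\lambda^5 .
\]
By duality $\|d\bar\pi/d\pi-1\|_{L^2(\pi)}\le C\lambda^5$. Since $a\log a\le a^2-a$, the relative
entropy of $\bar\pi$ with respect to $\pi$ is at most $C\lambda^{10}$.

Tilt Wiener measure by $(d\bar\pi/d\pi)(X_r)$; the tilted measure has the same relative entropy.
Talagrand's transport inequality \cite{Tal96}, in its form on Wiener space \cite{FU04}, couples the
two measures with mean squared Cameron--Martin distance at most twice this entropy. By Gronwall's
inequality $X_r$ is a $C$-Lipschitz function of the Brownian path. So $\pi$ and $\bar\pi$ have a
coupling with mean squared distance at most $C\lambda^{10}$. On the line the monotone coupling is
optimal, and it is given by a map $T$ because $\bar\pi$ has no atoms.
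\end{proof}

\subsection{Correcting the variance: proof of Proposition~\ref*{prop:dual}}

Let $(\mathcal F_t)$ be the filtration of the Brownian motion $B$ that drives $\bar X$, and let $Z$ be
as in Lemma~\ref{lem:transport}.

\emph{Step 1: a martingale with the right terminal law.} By symmetry $\E v(r,Z)=0$. The martingale
representation theorem lets us write
\[
 \hat m_t=\E[v(r,Z)\mid\mathcal F_t]=\int_0^t\sigma_s\,dB_s,\qquad \hat\Gamma(t)=\E\hat m_t^2 .
\]
Then $\hat\Gamma(0)=0$ and $\hat\Gamma(r)=\Gamma_*(r)=r$. Put $d(s)=\|\sigma_s-\bar U_s\|_{L^2}$.
Since $\bar m_r=v(r,\bar X_r)$ and $v(r,\cdot)$ is $C$-Lipschitz,
\begin{equation}\label{eq:d}
 \int_0^rd(s)^2\,ds=\E(\hat m_r-\bar m_r)^2\le C\lambda^{10},\qquad
 \sup_{[0,r]}|\hat\Gamma-\bar\Gamma|\le C\lambda^5 .
\end{equation}

\emph{Step 2: an upper bound on $P(\gb)$.} The equality case of \eqref{eq:control} gives
$\bar u(0,0)=\E u(r,\bar X_r)-\frac12\int_0^r\gb\bar\Gamma$. Since $u_{xx}(r,\cdot)\le C$,
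\[
 u(r,\bar X_r)\le u(r,Z)+\hat m_r(\bar X_r-Z)+C(\bar X_r-Z)^2 .
\]
Also $\E[\hat m_r\bar X_r]=\int_0^r\E\sigma_s\,ds+\int_0^r\gb\,\E[\hat m_s\bar m_s]\,ds$, and
$2\E[\hat m_s\bar m_s]\le\hat\Gamma(s)+\bar\Gamma(s)$. Hence
\begin{equation}\label{eq:upper}
 P(\gb)\le\Pi+\int_0^r\E\sigma_s\,ds+\frac12\int_0^r\gb\hat\Gamma\,ds+C\lambda^{10}.
\end{equation}

\emph{Step 3: the time change.} The deterministic function $\kappa=g^{-1}\circ\hat\Gamma$ is
nondecreasing and absolutely continuous, and maps $[0,r]$ onto itself. Let $\tau$ be its
right-continuous inverse, with $\tau(r)=r$, and put
\[
 M_t=\hat m_{\tau(t)},\qquad \tilde B_t=\int_0^{\tau(t)}\sqrt{\kappa'(s)}\,dB_s .
\]
Both stochastic integrals are constant on every interval on which $\kappa$ is constant. So $M$ and
$\tilde B$ are continuous martingales in the filtration $(\mathcal F_{\tau(t)})$. The quadratic
variation of $\tilde B$ is $\kappa(\tau(t))=t$, so $\tilde B$ is a Brownian motion. Moreover
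$\E M_t^2=g(t)$, $M_r=v(r,Z)$ and $\E[M_r\tilde B_r]=\int_0^r\sqrt{\kappa'}\,\E\sigma_s\,ds$. Put
$\omega=\sqrt{\kappa'}-1$. Lemma~\ref{lem:cert} and \eqref{eq:upper} give, for every admissible
$\gamma\ge\lambda$,
\begin{equation}\label{eq:gap}
 P(\gb)-P(\gamma)\le\frac12\int_0^r\gb\,(\hat\Gamma-g)\,ds-\int_0^r\omega\,\E\sigma_s\,ds
 +C\lambda^{10}.
\end{equation}

\emph{Step 4: the first-order terms cancel.} Put $\chi=\kappa-\id$, so that $\chi(0)=\chi(r)=0$. By
\eqref{eq:g} and \eqref{eq:d}, $\sup|\chi|\le C\lambda^5$ and
$g'(\kappa(s))=\bar\Gamma'(s)+O(\lambda^5)$. Since
\[
 \sqrt{\kappa'(s)}=\frac{\|\sigma_s\|_{L^2}}{\sqrt{g'(\kappa(s))}},\qquad
 \|\bar U_s\|_{L^2}=\sqrt{\bar\Gamma'(s)},
\]
we get $|\omega|\le C(d+\lambda^5)$, and so $\int_0^r\omega^2\le C\lambda^{10}$.

For the first integral in \eqref{eq:gap}, \eqref{eq:g} gives
\[
 \hat\Gamma-g=g\circ\kappa-g=\bar\Gamma'\chi+O(\lambda^{10}).
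\]
For the second, use $|\E\sigma_s-\E\bar U_s|\le d(s)$ and $\omega=\frac12(\chi'-\omega^2)$. Then
integrate by parts, with $(\E\bar U)'=-\gb\bar\Gamma'$ from \eqref{eq:ito}:
\[
 \int_0^r\omega\,\E\sigma_s\,ds=\frac12\int_0^r\chi'\,\E\bar U_s\,ds+O(\lambda^{10})
 =\frac12\int_0^r\gb\,\bar\Gamma'\chi\,ds+O(\lambda^{10}).
\]
The two main terms in \eqref{eq:gap} cancel, and $P(\gb)-P(\gamma)\le C\lambda^{10}$. \qed

\section{Above the first contact: proof of Theorem~\ref*{thm:stab}}\label{sec:stab}

Here $\beta=\beta_0<\infty$ is fixed, and constants may depend on it. The next lemma, proved in
Appendix~\ref{app:weak}, measures a perturbation of the order parameter by its primitive.

\begin{lemma}[Convexity and continuity in a weak norm]\label{lem:weak}
Let $\gamma,\tilde\gamma\in\cA_\beta$ and $S(t)=\int_t^1(\tilde\gamma-\gamma)$.
\begin{enumerate}
\item $P(\tilde\gamma)-P(\gamma)\ge\frac12\int_0^1(\tilde\gamma-\gamma)(\Gamma_\gamma-\id)
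+c\|S\|_{L^2}^2$.
\item Each moment of $\tilde\gamma$ differs from the same moment of $\gamma$ by at most
$C\|S\|_\infty$ on $[0,1]$, where $C$ depends only on $\beta$ and the polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Write $a=a_\lambda$ and $b=\min\{b_\lambda,q_*\}$. Since $\gamma_\lambda\to\gs$ in $L^1$ and
$\gs<\beta$ on $[0,q_*)$, we have $b>r$ for small $\lambda$. Since $a\sim3\lambda/(2\rho)$, the
function $\gamma^{\lambda,a}$ is admissible. Put
\[
 \bar S(t)=\int_t^1(\gamma_\lambda-\gb),\qquad S(t)=\int_t^1(\gamma_\lambda-\gamma^{\lambda,a}),
 \qquad \Theta=\|S\|_\infty+\lambda^5 .
\]
The first variation at $\gamma_\lambda$ towards $\gb$ is nonnegative. Lemma~\ref{lem:weak}(a) and
Proposition~\ref{prop:dual} therefore give $\|\bar S\|_{L^2}\le C\lambda^5$.

\emph{Step 1: a pointwise bound in terms of $\Theta$.} By Lemma~\ref{lem:weak}(b), the moments of
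$\gamma_\lambda$ and $\gamma^{\lambda,a}$ differ by $O(\Theta)$. As $\Gamma_{\gamma_\lambda}(a)=a$,
this gives $D(\lambda,a)=O(\Theta)$. At fixed $\beta$, the functions $\E[F(t,X_t)\mid X_s=x]$ of
Section~\ref{sec:trial} have bounded $x$-derivatives for all $t\le1$. So, by \eqref{eq:resp}, the
moments of $\gamma^{\lambda,a}$ and $\gs$ differ by $O(\Theta)$ on $[a,1]$. For every
$\gamma\in\cA_\beta$, \eqref{eq:ito} gives
\begin{equation}\label{eq:Ulow}
 \E U_t\ge\E U_1=\E\phi_\beta''(X_1)\ge c ,
\end{equation}
so the denominator in \eqref{eq:quot} is bounded below. Hence
\begin{equation}\label{eq:point}
 |R_{\gamma_\lambda}-R_{\gs}|\le C\Theta\ \text{ on }[a,1],\qquad
 |\gamma_\lambda-\gs|\le C\Theta\ \text{ on }[a,b).
\end{equation}

\emph{Step 2: $\Theta=O(\lambda^5)$.} The function $S$ is constant on $[0,a]$. On $[b,1)$ one of
$\gamma_\lambda,\gs$ equals $\beta$, so $|S|$ is nonincreasing there. Thus $|S|$ attains its maximum
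at some $t_0\in[a,b]$.

Fix $\varepsilon\in(0,r/4)$, and let $\lambda$ be so small that $a,q(\lambda)<\varepsilon$. Then
$S=\bar S$ on $[\varepsilon,1]$. Some subinterval of $[\varepsilon,b]$ of length $\varepsilon$ lies
within distance $2\varepsilon$ of $t_0$. By \eqref{eq:point}, $S$ is $C\Theta$-Lipschitz on $[a,b]$.
Averaging over that subinterval,
\[
 \|S\|_\infty\le2C\varepsilon\Theta+\varepsilon^{-1/2}\|\bar S\|_{L^2}.
\]
The constant $C$ does not depend on $\varepsilon$, and choosing $2C\varepsilon\le\frac12$ gives
$\Theta=O(\lambda^5)$. The first bound of the theorem is now \eqref{eq:point}. Also
$J(\lambda,a)=O(\lambda^5)$ by \eqref{eq:DJ}. So $a=3\lambda/(2\rho)+O(\lambda^3)$ and
$\gamma_\lambda(a)=\gs(a)+O(\lambda^5)=\frac32\lambda+O(\lambda^3)$.

\emph{Step 3: the top of the support.} The function $R_{\gs}$ is continuous, and the atom at $q_*$
gives $R_{\gs}(q_*)=\gs(q_*-)<\beta$. So $R_{\gs}\le\beta-2c$ on $[0,q_*+c]\subset[0,1]$ for some
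$c>0$. If $b_\lambda\le q_*$, then $S(b_\lambda)\ge2c(q_*-b_\lambda)$. If $b_\lambda>q_*$, then
$\gamma_\lambda=R_{\gamma_\lambda}$ on $[q_*,b_\lambda)$, and \eqref{eq:point} gives
$-S(q_*)\ge c\min\{c,b_\lambda-q_*\}$ for small $\lambda$. In both cases
$|b_\lambda-q_*|=O(\lambda^5)$.

\emph{Step 4: quantiles.} We first check that $\gs'\ge c$ on $[0,q_*)$; compare
\cite[Theorem~B.1]{Lop26b}. By \eqref{eq:quot} and \eqref{eq:mom},
\[
 2\gs'\,\E U^3=\E\bigl(W^2-12\gs UV^2+6\gs^2U^4\bigr)\qquad\text{on }(0,q_*).
\]
By \cite[Proposition~9.2]{Pei26}, which rests on \cite{OAI26c}, every $\gamma\in\cA_\beta$ that
equals a constant $y>0$ near $t$ satisfies
$\E(W_t^2-12yU_tV_t^2+6y^2U_t^4)\ge10^{-3}y^2\E U_t^4$. Apply this after replacing $\gs$ by $\gs(t)$
on a shrinking interval about $t$, and pass to the limit by Lemma~\ref{lem:weak}(b). This gives
$\gs'\ge c\gs^2$. Together with $\gs'(0)=\rho>0$, it proves $\gs'\ge c$. Hence $Q_{\gs}$ is Lipschitz
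on $[0,\beta]$, and $Q_{\gs}\circ\gs=\id$ on $[0,q_*)$.

Let $\gamma_\lambda(a)<y<\beta$ and $t=Q_{\gamma_\lambda}(y)\in(a,b_\lambda]$. If $t<b$, then
$\gamma_\lambda(t)=y$ by continuity. So $|\gs(t)-y|\le C\lambda^5$ and
$|t-Q_{\gs}(y)|\le C\lambda^5$. If $t\ge b$, then $y\ge\gamma_\lambda(b-)\ge\gs(b-)-C\lambda^5$. So
$b-C\lambda^5\le Q_{\gs}(y)\le q_*$, and Step~3 gives the same conclusion.
\end{proof}

\section{Earlier work and open questions}\label{sec:prior}

\subsection{Earlier work}

The link between fractional moments and the constrained problem is due to Talagrand \cite{Tal07};
see also \cite{CM19} and, for the ground state, \cite{CGKLM}. The closest results to ours are the
order bounds of \cite{AL26} and the leading constant of \cite{Pei26}. The proofs above adapt the
following ideas.
\begin{itemize}[leftmargin=*,itemsep=1pt,topsep=2pt]
\item The family $\gamma^{\lambda,q}$ is the ansatz of \cite[Appendix~B]{PR09}. The identities
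$j_2=1$, $\rho=w^2/2$ and $\gs''(0)=0$ are recorded there and attributed to Crisanti and Rizzo
\cite{CR02}.
\item That a plateau acts through its first moment, and that one contact condition controls this
moment, is the content of \cite[Lemmas~G.2 and~G.3]{Pei26} for the true minimizer near criticality.
Lemma~\ref{lem:resp} is a form for the trial function that is uniform in $\beta$ and allows rapidly
growing test functions. The computation of $c_7$ carries the cubic profile of
\cite[Section~4.5]{Pei26} two orders further.
\item The bounds \eqref{eq:mass}, and their use for estimates near $t=0$ that are uniform in
$\beta$, come from \cite{AL26}.
\item Lemma~\ref{lem:cert} is a localized form of the martingale duality of Mourrat \cite{Mou23},
which \cite{CGKLM} developed for the constrained problem. It and Lemma~\ref{lem:weak}(a) rest on the
control representation of \cite{AC15b}. Prescribing a terminal law by conditional expectations of a
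monotone map, followed by a time change, recalls the embedding of Bass \cite{Bas83}.
\end{itemize}
The new ingredients are the certificate of Section~\ref{sec:dual}, with its gap $O(\lambda^{10})$,
and the use of this gap in place of the near-critical contraction argument of \cite{Pei26}.

\subsection{Inputs and open questions}

Several inputs are preprints. Theorems~\ref{thm:main} and~\ref{thm:tail} use the support theorem of
\cite{Lop26a}, and they take from \cite{AL26} the bound $w\ge c$ and Proposition~\ref{prop:AL}.
Theorem~\ref{thm:stab} also uses the description of $\gamma_\lambda$ in \cite{Pei26} and, through
that paper, the inequality of \cite{OAI26c}.

For $\delta=O(N^{-5/8})$ we obtain the sharp constant only in the upper bound on the probability.
The bounds of \cite{AL26}, with unspecified constants, reach order $N^{-2/3}$. Our threshold is the
scale at which the error in Proposition~\ref{prop:AL} equals $\lambda^5$, and the proof of
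Theorem~\ref{thm:tail}(b) uses no other information on finite systems. We prove nothing about the
scale $N^{-5/6}$ of typical fluctuations \cite{OAI26a}. We do not know whether \eqref{eq:main}
continues to all orders. Theorem~\ref{thm:stab} is not uniform in $\beta$, and we do not prove its
zero-temperature analogue.

\appendix
\section{Routine proofs}\label{app}

\subsection{Proof of Proposition~\ref*{prop:eq}(c)}\label{app:zero}

For every $\beta\le\infty$, $u_\gamma(s,x)$ is the supremum of the right side of \eqref{eq:control}
over controls with $|\alpha|\le1$ \cite{AC15b,AC17}. Take $t=1$. A constant control $\pm1$ gives the
lower bound below, and $|\alpha|-\frac12\alpha^2\le\frac12$ gives the upper bound:
\begin{equation}\label{eq:end}
 0\le u_\gamma(s,x)-|x|-\frac12\int_s^1\gamma\le\sqrt{1-s}+\frac{\log2}\beta .
\end{equation}
Let $\beta_n\to\infty$, with minimizers $\gamma_n$ and solutions $u_n$. By \eqref{eq:mass} and Helly's
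theorem, a subsequence of $\gamma_n$ converges to some $\gamma\in\cA_\infty$, almost everywhere and
in $L^1[0,s]$ for every $s<1$. Put $k=\frac12(1-\int_0^1\gamma)$, and let $u_\gamma$ be the solution
with terminal value $|x|$. Since $\int_0^1\gamma_n=1$, \eqref{eq:end} gives
\[
 \limsup_n\|u_n(s,\cdot)-u_\gamma(s,\cdot)-k\|_\infty\le\sqrt{1-s}.
\]
The solutions are $1$-Lipschitz in $x$. The control formula on $[0,s]$ therefore carries this bound
to time zero, with an extra error $\frac32\int_0^s|\gamma_n-\gamma|\to0$. Letting $s\uparrow1$, we
find that $u_n(0,\cdot)\to u_\gamma(0,\cdot)+k$ uniformly.

The lost mass concentrates at $t=1$, so $\frac12\int_0^1t\gamma_n\to\frac12\int_0^1t\gamma+k$. The
zero-temperature functional at $\gamma$ thus equals $\lim_ne_{\beta_n}=e_\infty$. By uniqueness,
$\gamma$ is the zero-temperature minimizer, whatever the subsequence. All derivatives of
$u_n(0,\cdot)$ of positive order are uniformly bounded, so they converge to those of
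$u_\gamma(0,\cdot)$. Part (b) passes to the limit. \qed

\subsection{Proof of Lemma~\ref*{lem:weak}}\label{app:weak}

Let $X,m,U$ belong to $\gamma$, and put $\Delta=\tilde\gamma-\gamma=-S'$.

(a) Let $\Upsilon=\int_0^1\Delta m\,dt=\int_0^1SU\,dB$, so that $|\Upsilon|\le\beta$. Use $m$ as the
control for $\tilde\gamma$ in \eqref{eq:control}. For each $L>0$ there is $c_L>0$ with
\[
 \phi_\beta(X_1+\Upsilon)\ge\phi_\beta(X_1)+m_1\Upsilon+c_L\Upsilon^2\mathbf 1_{\{|X_1|\le L\}}.
\]
Hence
\[
 u_{\tilde\gamma}(0,0)\ge u_\gamma(0,0)+\frac12\int_0^1\Delta\,\Gamma_\gamma\,dt
 +c_L\E\bigl[\Upsilon^2;|X_1|\le L\bigr].
\]
By \eqref{eq:Ulow}, $\E\Upsilon^2\ge c\|S\|_{L^2}^2$. By the Burkholder--Davis--Gundy inequality and
$U\le\beta$, $\E\Upsilon^4\le C\|S\|_{L^2}^4$. Since $|X_1|\le|B_1|+\beta$, the Cauchy--Schwarz
inequality gives $\E[\Upsilon^2;|X_1|>L]\le\frac12\E\Upsilon^2$ for some $L$ depending only on
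$\beta$. This proves (a).

(b) The difference $f=u_{\tilde\gamma}-u_\gamma$ vanishes at $t=1$ and solves
$\cH f+bf_x=-\frac12\Delta v_\gamma^2$, where $b=\frac12\tilde\gamma(v_\gamma+v_{\tilde\gamma})$. Let
$T_{t,s}$ be the transition operator of the diffusion with drift $b$; it is bounded on each
$C_b^k(\R)$. Integrating by parts in Duhamel's formula,
\[
 f(t,\cdot)=\frac12\int_t^1\Delta(s)\,T_{t,s}v_\gamma(s,\cdot)^2\,ds
 =\frac12S(t)v_\gamma(t,\cdot)^2+\frac12\int_t^1S(s)\,T_{t,s}\bigl[(\cH+b\partial_x)v_\gamma^2\bigr]ds .
\]
The bracket equals $(\partial_xv_\gamma)^2+2(b-\gamma v_\gamma)v_\gamma\partial_xv_\gamma$, which is
bounded together with its $x$-derivatives. So $\|\partial_x^kf\|_\infty\le C_k\|S\|_\infty$ for every
$k$.

Let $\tilde X$ be the diffusion of $\tilde\gamma$, driven by the same Brownian motion. Then
\[
 \tilde X_t-X_t=-S(t)m_t+\int_0^tSU\,dB
 +\int_0^t\tilde\gamma\,\bigl\{v_{\tilde\gamma}(s,\tilde X_s)-v_\gamma(s,X_s)\bigr\}\,ds ,
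\]
and Gronwall's inequality gives $\|\tilde X_t-X_t\|_{L^2}\le C\|S\|_\infty$. All $x$-derivatives of
positive order of the two solutions are bounded, so (b) follows. \qed

\end{document}
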